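\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\RR{\mathcal R}
\def\CL{\mathcal S}
\def\OO{\mathcal O}
\def\Fix{\mathrm{Fix}}
\def\Gal{\mathrm{Gal}}

\begin{document}

\title[Non-periodic $N$-continued fractions]{Greedy $N$-continued fractions of quadratic irrationals need not be periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $N\ge 2$, the greedy continued fraction with numerator $N$ is generated by
$$
x\mapsto \frac{N}{x-\lfloor x\rfloor}.
$$
Anselm and Weintraub conjectured that some quadratic irrational has a non-periodic expansion. We prove this whenever no prime factor of $N$ splits in $\Q(\sqrt{-N})$, in particular for every squarefree $N$. For $N=2$ an example is $(4+\sqrt{34})/3$. We also show that every real quadratic field contains numbers whose continued logarithm is not periodic.
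\end{abstract}

\maketitle

\section{Introduction}

Continued fractions whose numerators are all equal to a fixed integer $N\ge2$ have been studied in number theory and in ergodic theory \cite{BGKWY,AW,DKW,KL}. A positive irrational $x$ has infinitely many expansions of this kind. The standard one, called {\it greedy} or {\it best}, is
\begin{equation}
\label{NCF}
x=a_0+\cfrac{N}{a_1+\cfrac{N}{a_2+\cdots}},\qquad
a_n=\lfloor T^n x\rfloor,\qquad Tx=\frac{N}{x-\lfloor x\rfloor}.
\end{equation}
We call an expansion {\it periodic} if its digits are eventually periodic. For $N=1$, Lagrange's theorem says that every quadratic irrational has a periodic expansion. In 2011, on the basis of computations, Anselm and Weintraub \cite{AW} predicted that this is peculiar to $N=1$.

\begin{conj}
\label{AWconj}
For every $N\ge 2$ there is a quadratic irrational whose expansion (\ref{NCF}) is not periodic.
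\end{conj}

The maps $t\mapsto a+N/t$ with $a\ge N$ contract $[N,\infty)$ by the factor $1/N$, so the digits determine $x$. Hence (\ref{NCF}) is periodic exactly when the forward orbit of $x$ under $T$ is finite. Lagrange's argument breaks down because a step of $T$ has determinant $-N$. The discriminant of $T^nx$ can move up and down by squares composed of primes dividing $N$, and the conjecture asks for an orbit on which it is unbounded.

Every quadratic irrational has {\it some} periodic expansion with numerator $N$, and many families with periodic greedy expansion are known \cite{AW}. The closest result in the direction of the conjecture is due to Kraaikamp and Langeveld \cite{KL}. They found non-periodic quadratic irrationals for certain $(N,\alpha)$-expansions. These are variants of (\ref{NCF}) with finitely many possible digits, which can be arranged to be all prime to $N$. The greedy algorithm allows every digit $\ge N$, so a discriminant that has grown for a long time may come down again. To our knowledge, no quadratic irrational has been proved to have a non-periodic greedy expansion, for any $N$.

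We say that $N\ge2$ is {\it admissible} if no prime factor of $N$ splits in $\Q(\sqrt{-N})$. Our main result is

\begin{thm}
\label{Main}
Conjecture \ref{AWconj} holds for every admissible $N$, and in particular for every squarefree $N\ge 2$. More precisely, let $N$ be admissible and let $K\ne\Q(\sqrt N)$ be a real quadratic field with an element of norm $-N$. Then $K$ contains infinitely many numbers, with pairwise disjoint orbits, whose expansion (\ref{NCF}) is not periodic.
\end{thm}

There are infinitely many such fields for each $N$: if $\ell=x^2+4Ny^2$ is prime, then $(x+\sqrt\ell)/(2y)$ has norm $-N$. Explicit examples can be certified by hand. For $N=2$ we show in \S\ref{Sym} that the expansion of
$$
\frac{4+\sqrt{34}}{3},\qquad\text{with digits } 3,7,9,30,2,7,3,2,8,\dots,
$$
is not periodic.

The admissible integers have density
$\frac{23}{24}\prod_{p>2}\bigl(1-\frac1{2p(p+1)}\bigr)\approx 0.88$. Up to $100$, the exceptions are $18,25,28,45,60,72,92,99,100$. We do not prove the conjecture for non-admissible $N$, and we prove nothing about the numbers $\sqrt E$ with $E\in\Z$. Remark \ref{Limit} explains both limitations.

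The idea of the proof comes from Akiyama and Peth\H o \cite{AP}, who showed that a discretized rotation of $\Z^2$ has infinitely many periodic orbits. They write the map as a product of two involutions and use the principle, going back to Birkhoff and De Vogelaere \cite{DV}, that a symmetric orbit is periodic if and only if it has a second centre of symmetry. They then count the centres, which are lattice points, and never have to follow an individual orbit. We apply the same plan to $T$, with the opposite aim. On a suitable invariant set the centres are lattice points on a circular arc. We make their number odd, so that one of them has no partner. The other ingredients are classical. Reduced numbers and the reversal of periods are due to Galois for $N=1$, and appear in \cite{AW} for general $N$. The invariant set is cut out by a genus character of Gauss. For $N=1$ the two kinds of centre correspond to ambiguous and to reciprocal classes of quadratic forms, see \cite{Sa}.

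In \S\ref{Gen} we apply the method to Gosper's continued logarithm, where it works in every real quadratic field.

\section{Setting and strategy}
\label{Set}

Let $\alpha'$ denote the conjugate of a real quadratic irrational $\alpha$. We call $\alpha$ {\it reduced} if
$$
\alpha>N,\qquad -1<\alpha'<0.
$$
Since the ordinary discriminant is not invariant under $T$, we work over the ring $\Lambda=\Z[1/N]$. Let $\Delta$ be a positive integer which is not a square. A {\it form} of discriminant $\Delta$ is a polynomial $f=Ax^2+Bx+C$, written $(A,B,C)$, whose coefficients lie in $\Lambda$, generate the unit ideal of $\Lambda$, and satisfy $B^2-4AC=\Delta$. Let $\RR_\Delta$ be the set of reduced numbers which are roots of such a form.

Two forms with a common root differ by a unit of $\Lambda$. Hence $\alpha\in\RR_\Delta$ determines its form of discriminant $\Delta$ up to sign, and
\begin{equation}
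\label{Disj}
\RR_{\Delta_1}\cap\RR_{\Delta_2}=\emptyset\quad\text{if $\Delta_1/\Delta_2$ is not a unit of $\Lambda$.}
\end{equation}
For reduced $\alpha$ put
$$
\tau\alpha=\lfloor\alpha\rfloor-\alpha',\qquad \rho\alpha=-N/\alpha'.
$$

\begin{lem}
\label{Inv}
The maps $\tau$ and $\rho$ are involutions of $\RR_\Delta$, and $T=\rho\tau$ on $\RR_\Delta$.
\end{lem}

\begin{proof}
Let $\alpha\in\RR_\Delta$ and $a=\lfloor\alpha\rfloor\ge N$. Then $a<\tau\alpha<a+1$ and $(\tau\alpha)'=a-\alpha\in(-1,0)$. So $\tau\alpha$ is reduced and $\tau^2\alpha=\alpha$. Likewise $\rho\alpha>N$ and $(\rho\alpha)'=-N/\alpha\in(-1,0)$, so $\rho\alpha$ is reduced and $\rho^2\alpha=\alpha$. If $\alpha$ is a root of $f=(A,B,C)$, then $\tau\alpha$ and $\rho\alpha$ are roots of
\begin{equation}
\label{Forms}
(A,\,-2Aa-B,\,f(a))\qquad\text{and}\qquad (C/N,\,-B,\,NA)
\end{equation}
respectively. Both are forms of discriminant $\Delta$, because the first is $f(a-x)$ and $N$ is a unit of $\Lambda$. Finally $\rho\tau\alpha=-N/(a-\alpha)=T\alpha$.
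\end{proof}

Thus $T$ is a bijection of $\RR_\Delta$, and a point of $\RR_\Delta$ with periodic expansion lies on a finite cycle.

The plan is as follows. Finite cycles use up the fixed points of $\tau$ and $\rho$ in pairs. This gives no information on the whole of $\RR_\Delta$, where $\tau$ can have infinitely many fixed points. We therefore pass to an invariant subset on which $\tau$ has none. The fixed points of $\rho$ solve a positive definite quadratic equation, and for admissible $N$ they are finite in number. It then remains to choose $\Delta$ so that the subset contains an odd number of them.

\section{Symmetric orbits}
\label{Sym}

We need the following counting version of the lemma on doubly symmetric sequences in \cite[\S3]{AP}.

\begin{lem}
\label{Pair}
Let $\tau,\rho$ be involutions of a set, and let $P$ be a finite cycle of $T=\rho\tau$. Then $\#(P\cap\Fix(\tau))+\#(P\cap\Fix(\rho))$ is $0$ or $2$. Consequently, if $\#\Fix(\tau)+\#\Fix(\rho)$ is finite and odd, then one of these fixed points has an infinite forward orbit.
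\end{lem}

\begin{proof}
Let $P$ have length $m$, and suppose that $x\in P$ is fixed by one of the involutions. Exchanging them replaces $T$ by $T^{-1}$, so we may assume $\rho x=x$. From $\rho T\rho=T^{-1}$ and $\tau=\rho T$ we get
$$
\rho T^nx=T^{-n}x,\qquad \tau T^nx=T^{-n-1}x.
$$
So $T^nx$ is fixed by $\rho$ exactly when $2n\equiv0\pmod m$, and by $\tau$ exactly when $2n+1\equiv0\pmod m$. For even $m$ these congruences have two solutions and none. For odd $m$ they have one each. The last assertion follows because $T$ is a bijection.
\end{proof}

\subsection{Orbits through $\Fix(\tau)$}

Suppose that $q$ is a prime such that
\begin{equation}
\label{Hyp}
\begin{gathered}
q\equiv1\pmod 4,\qquad q\mid\Delta,\qquad q\nmid N,\\
\text{every prime $p\ne q$ dividing $N\Delta$ is a square modulo $q$.}
\end{gathered}
\end{equation}
Elements of $\Lambda$ can be reduced modulo $q$. If $(A,B,C)$ is a form of discriminant $\Delta$, then $B^2\equiv4AC\pmod q$. So $q$ does not divide both $A$ and $C$, and if it divides neither, they have the same Legendre symbol. For a root $\alpha\in\RR_\Delta$ of this form we may thus define
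$$
\chi(\alpha)=\Bigl(\frac Aq\Bigr)\ \text{ if } q\nmid A,\qquad
\chi(\alpha)=\Bigl(\frac Cq\Bigr)\ \text{ if } q\nmid C.
$$
The sign of the form is immaterial since $q\equiv 1\pmod 4$. Put
$$
\RR^-_\Delta=\{\alpha\in\RR_\Delta \mid \chi(\alpha)=-1\}.
$$

\begin{lem}
\label{Genus}
Under (\ref{Hyp}), the set $\RR^-_\Delta$ is invariant under $\tau$ and $\rho$, and contains no fixed point of $\tau$.
\end{lem}

\begin{proof}
Consider (\ref{Forms}). The map $\rho$ preserves $\chi$ because $N$ is a square modulo $q$. The map $\tau$ does not change $A$, and if $q\mid A$, then $q\mid B$ and $f(a)\equiv C\pmod q$. So $\tau$ preserves $\chi$ too.

If $\tau\alpha=\alpha$, then $-B/A=\alpha+\alpha'$ is the integer $a=\lfloor\alpha\rfloor$, and
$$
\Delta=A\,(Aa^2-4C).
$$
A divisor of $\Delta$ in $\Lambda$ which is prime to $q$ is, up to sign, a product of integral powers of primes $p\neq q$ dividing $N\Delta$. By (\ref{Hyp}) it is a square modulo $q$. If $q\nmid A$, apply this to $A$. If $q\mid A$, apply it to $Aa^2-4C\equiv-4C\not\equiv0\pmod q$. In both cases $\chi(\alpha)=1$.
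\end{proof}

\subsection{Orbits through $\Fix(\rho)$}

A point $\alpha\in\RR_\Delta$ is fixed by $\rho$ exactly when $\alpha\alpha'=-N$. Its form can then be written uniquely as $(A,-B,-NA)$ with $A>0$. Here $A,B$ are coprime in $\Lambda$ and $B^2+4NA^2=\Delta$. Conversely, the positive root $\alpha$ of such a form satisfies $\alpha-N/\alpha=B/A$. It is reduced if and only if $\alpha>N$, that is, $B>(N-1)A$.

Put
$$
F=\Q(\sqrt{-N}),\qquad \omega=2i\sqrt N,\qquad \OO=\Lambda+\Lambda\omega,\qquad \theta=\arg(N-1+\omega)\in(0,\pi/2).
$$
Let $\OO_F$ be the ring of integers of $F$. A bar denotes complex conjugation, and arguments are taken in $(-\pi,\pi]$. We call $w=B+A\omega\in\OO$ {\it primitive} if $A,B$ are coprime in $\Lambda$. We have shown that the fixed points of $\rho$ in $\RR_\Delta^-$ correspond bijectively to the primitive elements $w=B+A\omega$ with
\begin{equation}
\label{Arc}
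w\bar w=\Delta,\qquad \Bigl(\frac Aq\Bigr)=-1,\qquad 0<\arg w<\theta.
\end{equation}
Let $r(\Delta,q)$ be their number.

\begin{lem}
\label{Crit}
Let $N$ be admissible.
\begin{enumerate}
\item[(i)] Every $w\in\OO$ with $w\bar w\in\Z$ lies in $\OO_F$. In particular, only finitely many elements of $\OO$ have a given integer norm.
\item[(ii)] If (\ref{Hyp}) holds and $r(\Delta,q)$ is odd, then some fixed point of $\rho$ in $\RR^-_\Delta$ has a non-periodic expansion.
\end{enumerate}
\end{lem}

\begin{proof}
An element $w\neq0$ of $\OO$ is integral at the primes of $F$ not dividing $N$. If $\mathfrak p$ divides $N$, then $\bar{\mathfrak p}=\mathfrak p$ by admissibility, so $2v_{\mathfrak p}(w)=v_{\mathfrak p}(w\bar w)\ge0$. Since $\OO_F$ is a lattice in the plane, (i) follows. For (ii), apply Lemma \ref{Pair} to $\RR_\Delta^-$, using Lemmas \ref{Inv} and \ref{Genus}.
\end{proof}

For example, take $N=2$, $\Delta=34$ and $q=17$. Condition (\ref{Hyp}) holds because $2\equiv6^2\pmod{17}$. The only elements of $\Z[\sqrt{-2}]$ of norm $34$ are $\pm4\pm3\sqrt{-2}$. So the only candidate in (\ref{Arc}) is $B=4$, $A=3/2$. It is primitive, it satisfies $B>(N-1)A$, and $3/2$ is not a square modulo $17$. Thus $r(34,17)=1$, and the positive root $(4+\sqrt{34})/3$ of $\frac32x^2-4x-3$ has a non-periodic expansion.

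\section{Lattice points on an arc}
\label{Lat}

In this section and the next, $N$ and $K$ are as in Theorem \ref{Main}. Choose an element of $K$ of norm $-N$; it is irrational because its norm is negative. Write its trace in lowest terms as $B_0/A_0$, and put $D=B_0^2+4NA_0^2$. Then $K=\Q(\sqrt D)$, and neither $D$ nor $ND$ is a square. Let $Z$ be the set of primitive elements of $\OO$ of norm $D$. It contains $B_0+A_0\omega$, and it is a finite subset of $\OO_F$ by Lemma \ref{Crit}.

Put $n=16ND^2$, so that $\sqrt{-n}=2D\omega$. Suppose that $\lambda=x+y\sqrt{-n}$, with $x,y\in\Z$, has prime norm $q=x^2+ny^2$. Then $q>n$, $q\equiv1\pmod 8$, and $q$ is a non-zero square modulo every odd prime dividing $ND$. By quadratic reciprocity, (\ref{Hyp}) holds for $\Delta=Dq^2$. The residue field of $F$ at $\lambda$ is $\F_q$, and for $z\in Z$ the element $2\omega z$, of norm $16ND$, is non-zero in it. Define
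$$
Z_\lambda=\{z\in Z\mid 2\omega z\text{ is not a square modulo }\lambda\}.
$$

\begin{lem}
\label{Count}
We have $r(Dq^2,q)=\#\{z\in Z_\lambda : |\arg(z\bar\lambda^2)|<\theta\}$.
\end{lem}

\begin{proof}
The ideals $\lambda\OO$ and $\bar\lambda\OO$ have index $q$ in $\OO$, so they are maximal. They are distinct because $\lambda+\bar\lambda=2x$ is prime to $q$. Their product is $q\OO$.

Let $w$ be primitive of norm $Dq^2$. Then $q\mid w\bar w$ and $q\nmid w$, so exactly one of $w,\bar w$ is divisible by $\lambda$. Suppose that $\lambda\nmid w$. Then $\lambda^2\mid\bar w$, so $w=z\bar\lambda^2$ with $z\in\OO$, and $z$ is primitive of norm $D$. Conversely, let $z\in Z$ and $w=z\bar\lambda^2$. Then $\lambda\nmid w$, so $q\nmid w$. A prime $p\nmid Nq$ dividing $w$ would divide $w\lambda^2=zq^2$, and hence $z$. So $w$ is primitive.

Write $z\bar\lambda^2=B+A\omega$. Its conjugate is divisible by $\lambda$, so
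$$
2A\omega\equiv z\bar\lambda^2,\qquad\text{and hence}\qquad A\,(2\omega)^2\equiv 2\omega z\,\bar\lambda^2\pmod\lambda.
$$
Thus $q\nmid A$, and $A$ is a non-square modulo $q$ if and only if $z\in Z_\lambda$.

The primitive elements satisfying the first two conditions of (\ref{Arc}) therefore form pairs $\{z\bar\lambda^2,\bar z\lambda^2\}$ of non-real conjugates, one pair for each $z\in Z_\lambda$. Such a pair contributes one solution of (\ref{Arc}) if $|\arg(z\bar\lambda^2)|<\theta$, and none otherwise.
\end{proof}

So we are counting the points of $Z_\lambda$ on an open arc of the circle $|z|=\sqrt D$. The arc subtends the angle $2\theta$, and its midpoint has argument $2\arg\lambda$. We shall control the parity by turning the arc.

\begin{lem}
\label{Turn}
Let $W$ be a finite subset of a circle, and let $0<\varphi<2\pi$. Suppose that $W$ is not invariant under the rotation by $\varphi$. Then, for either parity, there is a non-empty open set of positions in which an open arc of angle $\varphi$ contains a number of points of $W$ of that parity.
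\end{lem}

\begin{proof}
As $W$ is finite, some $w\in W$ is rotated to a point outside $W$. Place the arc so that it runs from $w$ to that point. After a sufficiently small turn backwards it contains the same points of $W$ as before, together with $w$. After a sufficiently small turn forwards it contains just the same points as before.
\end{proof}

\begin{lem}
\label{NoInv}
No non-empty subset of $Z$ is invariant under multiplication by $\zeta=e^{2i\theta}$.
\end{lem}

\begin{proof}
Suppose that there is such a subset. Then $e^{i\theta}$ is a root of unity, so the rational number $2\cos\theta=2(N-1)/(N+1)\in(0,2)$ is an integer. This forces $N=3$. In that case $\Lambda=\Z[1/3]$, $\zeta=-\frac12+\frac14\omega$, and
$$
\zeta(B+A\omega)=\Bigl(-\frac B2-3A\Bigr)+\Bigl(\frac B4-\frac A2\Bigr)\omega.
$$
So every element $B+A\omega$ of the subset has $B$ even, and therefore $A$ odd. This contradicts $z+\zeta z+\zeta^2z=0$.
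\end{proof}

\begin{remark}
Lemma \ref{NoInv} is the place where the argument fails for $N=1$, as it must. In that case $\zeta=-1$, and $Z$ is invariant under $\zeta$.
\end{remark}

\section{Proof of Theorem \ref{Main}}

We have to find elements $\lambda$ for which $Z_\lambda$ is a fixed non-empty set while $\arg\lambda$ varies freely. Besides Artin reciprocity and the Chebotarev density theorem, we use two standard results.

\begin{enumerate}
\item[(a)] Let $H$ be the ring class field of the order $\Z[\sqrt{-n}]$. It is abelian over $F$ and Galois over $\Q$, and complex conjugation acts on $\Gal(H/F)$ by inversion. An odd prime not dividing $n$ has the form $x^2+ny^2$ if and only if it splits completely in $H$ \cite[Lemma 9.3 and Theorem 9.4]{Cox}.
\item[(b)] Let $M$ be a positive integer and let $\lambda_0\in\OO_F$ be prime to $M$. Then every non-empty open sector with vertex $0$ contains infinitely many $\lambda\in\lambda_0+M\OO_F$ whose norm is a prime number \cite{He}.
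\end{enumerate}

Let $z\in Z$ and $\beta=2\omega z$. We claim that $\sqrt\beta\notin H$. By (a), every subgroup of $\Gal(H/F)$ is normal in $\Gal(H/\Q)$. If $\sqrt\beta\in H$, the field $F(\sqrt\beta)$ is therefore Galois over $\Q$, and so equals $F(\sqrt{\bar\beta})$. Then $\beta\bar\beta=16ND$ is a square in $F$. A positive rational number which is a square in an imaginary quadratic field is a square in $\Q$. Since $ND$ is not a square, the claim follows.

Hence
$$
L=H\bigl(\sqrt{2\omega z} : z\in Z\bigr)
$$
is a finite abelian extension of $F$ which is strictly larger than $H$. Fix $\sigma\ne1$ in $\Gal(L/H)$, and put
$$
W=\{z\in Z\mid \sigma\sqrt{2\omega z}=-\sqrt{2\omega z}\}.
$$
This set is not empty.

By Artin reciprocity there is a positive integer $M$, divisible by all primes ramified in $L$, such that for $\lambda\in\OO_F$ prime to $M$ the Artin symbol of $\lambda\OO_F$ in $\Gal(L/F)$ depends only on $\lambda$ modulo $M$. Replacing $M$ by a multiple, we may assume that $n\mid M$ and $M\OO_F\subset\Z[\sqrt{-n}]$. By Chebotarev's theorem, some prime of $F$ of degree one, not dividing $M$, has Artin symbol $\sigma$. Its norm splits completely in $H$. By (a), this prime is generated by an element $\lambda_0\in\Z[\sqrt{-n}]$.

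Now let $\lambda\in\lambda_0+M\OO_F$ have prime norm $q$. Then $\lambda\in\Z[\sqrt{-n}]$, so \S\ref{Lat} applies to it. Its Artin symbol is $\sigma$, and this symbol moves $\sqrt{2\omega z}$ exactly when $2\omega z$ is not a square modulo $\lambda$. Hence $Z_\lambda=W$. By Lemma \ref{Count}, $r(Dq^2,q)$ is the number of points of $W$ on the open arc of angle $2\theta$ centred at the argument $2\arg\lambda$. By Lemmas \ref{Turn} and \ref{NoInv}, this number is odd whenever $\lambda$ lies in a certain non-empty open sector.

By (b) we obtain infinitely many primes $q$ for which (\ref{Hyp}) holds with $\Delta=Dq^2$ and $r(Dq^2,q)$ is odd. For each of them, Lemma \ref{Crit} gives a number in $\RR_{Dq^2}\subset K$ with non-periodic expansion. The sets $\RR_{Dq^2}$ are invariant under $T$, and they are pairwise disjoint by (\ref{Disj}). This proves Theorem \ref{Main}.
\qed

\begin{remark}
\label{Limit}
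If a prime factor of $N$ splits in $F$, then $\OO$ has a unit of norm $1$ and infinite order. Its even powers act on the primitive solutions of the first two conditions in (\ref{Arc}), and their arguments are dense. So $r(\Delta,q)$ is zero or infinite, and parity gives nothing. Square roots escape the method for a different reason. The form $(1,0,-E)$ has character $+1$, so it belongs to the part that we discarded in order to avoid $\Fix(\tau)$.
\end{remark}

\section{Generalization}
\label{Gen}

The numerators need not be constant. Gosper's {\it continued logarithm} of an irrational $x=x_0>1$ is the convergent expansion
$$
x=2^{k_0}+\cfrac{2^{k_0}}{2^{k_1}+\cfrac{2^{k_1}}{2^{k_2}+\cdots}},\qquad
k_j=\lfloor\log_2x_j\rfloor,\qquad x_{j+1}=\frac{1}{2^{-k_j}x_j-1},
$$
see \cite{BCLM}. The computations in that paper suggest that it is often non-periodic for quadratic irrationals. We know of no earlier proved example.

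\begin{thm}
\label{Main2}
Every real quadratic field contains infinitely many numbers whose continued logarithms are not periodic and have pairwise no common tail. The continued logarithm of $4/\sqrt7$ is not periodic.
\end{thm}

\begin{proof}
For irrational $t>0$, let $\mu(t)$ be the unique number $2^jt$, $j\in\Z$, in $(1,2)$. The numbers $\mu(x_j)$ form an orbit of
$$
Sy=\mu\Bigl(\frac1{y-1}\Bigr),
$$
and the expansion is periodic if and only if this orbit is finite.

Take $\Lambda=\Z[1/2]$. Let $\CL_\Delta$ be the set of roots $y$ of forms of discriminant $\Delta$ with $1<y<2$ and $-1<y'<0$. For $y\in\CL_\Delta$ put
$$
\tau y=1-y',\qquad \rho y=\mu(-1/y')=-2^{-k}/y',
$$
where $k\ge0$ depends on $y$. Both numbers lie in $(1,2)$, and their conjugates $1-y$ and $-2^{-k}/y$ lie in $(-1,0)$. If $y$ is a root of $(A,B,C)$, they are roots of $(A,-2A-B,A+B+C)$ and $(2^kC,-B,2^{-k}A)$. Also $\tau^2y=y$ and $\rho^2y=\mu(2^ky)=y$. Thus $\tau,\rho$ are involutions of $\CL_\Delta$, and $S=\rho\tau$.

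Suppose that $\Delta$ is divisible by a prime $q\equiv7\pmod 8$. This time it is $\rho$ that has no fixed point. Indeed, $\rho y=y$ gives $C=-2^{-k}A$, and so $B^2+2^{2-k}A^2\equiv0\pmod q$. Neither $-1$ nor $-2$ is a square modulo $q$. Hence $q$ divides $A$, $B$ and $C$, which is impossible.

The fixed points of $\tau$ are the numbers $y=(1+\sqrt\Delta/A)/2$, where $(A,-A,C)$ is a form and $1<\sqrt\Delta/A<3$. Since $\Delta=A(A-4C)$ and $4$ is a unit, such a form exists exactly when $A$ and $\Delta/A$ are coprime elements of $\Lambda$. Write $\Delta_0$ for the odd part of $\Delta$, and let $U$ be the set of positive divisors $d$ of $\Delta_0$ with $q\nmid d$ and $\gcd(d,\Delta_0/d)=1$. Then $A$ is a power of $2$ times $d$ or $\Delta_0/d$, for a unique $d\in U$. Accordingly, $\sqrt\Delta/A$ is a power of $2$ times $t_d$ or $1/t_d$, where $t_d=\sqrt\Delta/d$.

The number of $j\in\Z$ with $1<2^jt<3$ is two if $\mu(t)<3/2$, and one otherwise. Moreover $\mu(1/t)=2/\mu(t)$. So $d$ contributes four fixed points if $4/3<\mu(t_d)<3/2$, and three otherwise:
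\begin{equation}
\label{LogCount}
\#\Fix(\tau)=3\,\#U+\#\{d\in U\mid 4/3<\mu(\sqrt\Delta/d)<3/2\}.
\end{equation}

Given a squarefree $D>1$, take $\Delta=Dq^2$ with $q\nmid D$. Then $U$ is the set of odd divisors of $D$, whatever $q$ is. The numbers $\log_2(\sqrt D/d)$, $d\in U$, are distinct points of the circle $\R/\Z$. The last term of (\ref{LogCount}) counts those which lie on an open arc of length $\log_2(9/8)$, translated by $-\log_2q$. This length is irrational, so Lemma \ref{Turn} applies. Hence (\ref{LogCount}) is odd whenever $\log_2q$ lies in a certain non-empty open subset of $\R/\Z$. By the prime number theorem for arithmetic progressions, this happens for infinitely many primes $q\equiv7\pmod 8$. For each of them Lemma \ref{Pair} gives an infinite orbit in $\CL_{Dq^2}$. These sets are pairwise disjoint, as in (\ref{Disj}), which proves the first assertion.

For $\Delta=q=7$ we have $U=\{1\}$ and $\mu(\sqrt7)=\sqrt7/2<4/3$. So $\tau$ has three fixed points, namely $(2+\sqrt7)/4$, $(1+\sqrt7)/2$ and $y_0=\frac12+2/\sqrt7$. The first two lie on the cycle
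$$
\frac{2+\sqrt7}4\to\frac{2+\sqrt7}3\to\frac{1+\sqrt7}2\to\frac{1+\sqrt7}3\to\frac{2+\sqrt7}4 .
$$
By Lemma \ref{Pair}, the orbit of $y_0$ is infinite. Since $y_0-1=\frac12(4/\sqrt7-1)$, we have $S(4/\sqrt7)=Sy_0$, and the second assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} S.~Akiyama and A.~Peth\H o, {\it Discretized rotation has infinitely many periodic orbits}, Nonlinearity {\bf 26} (2013), 871--880.

\bibitem{AW} M.~Anselm and S.~H.~Weintraub, {\it A generalization of continued fractions}, J. Number Theory {\bf 131} (2011), 2442--2460.

\bibitem{BCLM} J.~M.~Borwein, N.~J.~Calkin, S.~B.~Lindstrom and A.~Mattingly, {\it Continued logarithms and associated continued fractions}, Exp. Math. {\bf 26} (2017), 412--429.

\bibitem{BGKWY} E.~B.~Burger, J.~Gell-Redman, R.~Kravitz, D.~Walton and N.~Yates, {\it Shrinking the period lengths of continued fractions while still capturing convergents}, J. Number Theory {\bf 128} (2008), 144--153.

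\bibitem{Cox} D.~A.~Cox, {\it Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{DKW} K.~Dajani, C.~Kraaikamp and N.~van der Wekken, {\it Ergodicity of $N$-continued fraction expansions}, J. Number Theory {\bf 133} (2013), 3183--3204.

\bibitem{DV} R.~De Vogelaere, {\it On the structure of symmetric periodic solutions of conservative systems, with applications}, in: Contributions to the Theory of Nonlinear Oscillations IV, Princeton Univ. Press, 1958, 53--84.

\bibitem{He} E.~Hecke, {\it Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II}, Math. Z. {\bf 6} (1920), 11--51.

\bibitem{KL} C.~Kraaikamp and N.~Langeveld, {\it (Non)-matching and (non)-periodicity for $(N,\alpha)$-expansions}, arXiv:2310.16585.

\bibitem{Sa} P.~Sarnak, {\it Reciprocal geodesics}, in: Analytic Number Theory, Clay Math. Proc. {\bf 7}, Amer. Math. Soc., 2007, 217--237.

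\end{thebibliography}

\end{document}
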